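\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{On the facets that force the cardinality of a path or cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a complete digraph and a list of admissible lengths, consider the convex hull of the simple paths between two nodes, or of the simple cycles, whose length is on the list. Kaibel and Stephan determined when the cardinality forcing inequalities define facets of these polytopes. We give a short, self-contained proof of their theorem. Moving one node around a tight cycle shows that every equation of the face depends only on which nodes are visited, and this reduces the problem to a line in the plane. No dimension formula, result on the traveling salesman polytope, or computer check is needed. The method also covers the undirected counterparts and the remaining inequalities of the integer programming model for directed paths.
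\end{abstract}

\section{Introduction}

Let $D_n=(N,A)$ be the complete digraph on $N=\{1,\dots,n\}$, and let $c=(c_1,\dots,c_m)$ be integers with $m\ge2$ and $2\le c_1<\dots<c_m\le n$. All paths and cycles are simple. A cycle is \emph{feasible} if its length occurs in $c$. We write $P_C^c(D_n)$ for the convex hull of the incidence vectors of the feasible cycles, and $P^*$ for the convex hull of those that visit node $1$. Splitting node $1$ into a source and a sink identifies $P^*$ with the \emph{cardinality constrained path polytope}. Table~\ref{lit} lists the earlier work closest to this note.

\begin{table}[ht]
\caption{\bf Related work}\label{lit}
\centering\medskip
\begin{tabular}{|rl|}\hline
Gr\"otschel \cite{G}: & subsets with prescribed cardinalities\\
Balas, Oosten \cite{BO}: & directed cycles of any length\\
Hartmann, \"Ozl\"uk \cite{HO}: & directed cycles of one length\\
Stephan \cite{S}: & paths of one length\\
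Kaibel, Stephan \cite{KS}: & paths and cycles with a list of lengths\\
Berenguer \cite{B}, Gilmore et al.\ \cite{GLS}: & costs under which all tours are equal\\
Kabadi, Punnen \cite{KP}: & tours and Hamiltonian paths with few values\\ \hline
\end{tabular}
\end{table}

For $S,T\subseteq N$, let $(S:T)$ be the set of arcs from $S$ to $T$, and let $A(S):=(S:S)$. Put $N':=N\setminus\{1\}$ and $y_i:=x(\delta^{\rm out}(i))$, so that $y$ is the incidence vector of the node set of a cycle. Sums over sets are written $x(F)$, $y(S)$, and so on. Kaibel and Stephan \cite{KS} describe the vertices of $P^*$ as the integer solutions of
\begin{equation}\label{model}
\begin{array}{rl}
x(\delta^{\rm in}(i))=y_i\le 1 & (i\in N),\\
x((S:N\setminus S))\ge y_v & (1\in S\subset N,\ v\notin S),\\
y_1=1,\quad x\ge0,\quad c_1\le x(A)\le c_m,
\end{array}
\end{equation}
and of the \emph{cardinality forcing inequalities}
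\begin{equation}\label{CF}
(c_{p+1}-|W|)\,y(W)-(|W|-c_p)\,y(N\setminus W)\le c_p\,(c_{p+1}-|W|),
\end{equation}
where $1\in W\subseteq N$ and $c_p<|W|<c_{p+1}$. Indeed, \eqref{model} leaves a single cycle through node $1$, and a cycle whose length falls into a gap of $c$ violates \eqref{CF} for its own node set.

The central result of \cite{KS}, Theorem~3.2 there, says exactly when \eqref{CF} defines a facet of $P^*$. (Numbers and comparisons refer to the arXiv version.) Its proof normalizes an equation of the face on a spanning tree, applies a theorem of Gr\"otschel and Padberg \cite{GP} to each large tight node set, matches the resulting potentials, and solves a linear system. The case $c_{p+1}=n$ needs a separate rank count. That count uses the dimension of $P^*$, which is derived from \cite{BO}, \cite{HO}, and a computer check.

The idea of the present proof is to measure each arc against the detour through node $1$. On a large tight node set these reduced weights are all equal, so a single common arc is enough to match two such sets. What remains is an affine function of two counts, $y(W)$ and $y(N\setminus W)$. Both facet cases are handled at once.

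The tools are classical. Up to sign, the reduced weights are the savings of Clarke and Wright \cite{CW}. Passing from tours to Hamiltonian paths by deleting a node appears in Queyranne and Wang \cite{QW} and in work on constant tour costs, see \cite{KP}. Lemma~\ref{rot} is the path form of the constant tour theorem \cite{B,GLS}, and we claim no novelty for it. The exchange of nodes and the two dominating faces in the necessity proof are taken from \cite{KS}. Our contribution is the shorter route to the facet theorem.

Section~2 contains two lemmas, and Section~3.1 completes the proof of the theorem. The later parts are applications: the rest of Section~3 treats the inequalities \eqref{model}, and Section~4 treats \eqref{CF} for the cycle polytope and the undirected polytopes.

\section{Cycles through a node and Hamiltonian paths}

\begin{Lemma}\label{rot}
Let $s$ be arc weights on a complete digraph with $r\ge2$ nodes, and let $Z$ be a Hamiltonian cycle. If all paths $Z\setminus\{e\}$, $e\in Z$, have weight $\gamma$, then $s_e=\gamma/(r-1)$ for all $e\in Z$. In particular, if all Hamiltonian paths have the same weight, then $s$ is constant.
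\end{Lemma}

\begin{proof}
The value $s_e=s(Z)-\gamma$ is the same for all $e\in Z$, and each of the paths has $r-1$ arcs. For the last claim, note that every arc lies on a Hamiltonian cycle.
\end{proof}

For $b\in\mathbb R^A$ define the \emph{reduced weights}
\[
s_{ij}:=b_{ij}-b_{i1}-b_{1j}\qquad((i,j)\in A(N')).
\]

\begin{Lemma}\label{red}
(i) Two cycles with the same node set and the same $b$-weight have the same $s$-weight on their arcs in $A(N')$. Hence, if $R\subseteq N'$ and all cycles with node set $R\cup\{1\}$ have the same $b$-weight, then $s$ is constant on $A(R)$.\\[0.5em]
(ii) For each $\sigma\in\mathbb R$ there is $\pi\in\mathbb R^N$ such that all cycles satisfy
\[
bx=\pi y+\sum_{e\in A(N')}(s_e-\sigma)\,x_e .
\]
In particular, if $s$ is constant, then $bx$ is a linear function of $y$.
\end{Lemma}

\begin{proof}
Substitute $b_{ij}=s_{ij}+b_{i1}+b_{1j}$ for all $(i,j)\in A(N')$. Then $b_{i1}$ is counted once for each arc leaving $i$, and $b_{1i}$ once for each arc entering $i$. So every cycle satisfies
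\[
bx=\sum_{i\in N'}(b_{i1}+b_{1i})\,y_i+\sum_{e\in A(N')}s_ex_e .
\]
This gives the first claim of (i). The second follows from Lemma~\ref{rot}, since deleting node $1$ from the cycles on $R\cup\{1\}$ yields all Hamiltonian paths on $R$. For (ii), use $x(A(N'))=y(N')-y_1$.
\end{proof}

\section{Facets of $P^*$}

Let $g\ge0$ be the slack of a valid inequality that defines a nonempty proper face $F$ of a polytope $P$. A vertex is \emph{tight} if it lies in $F$. We use the standard criterion: $F$ is a facet if, for every equation $bx=b_0$ valid on $F$, the function $bx-b_0$ is a multiple of $g$ on $P$. (To see this, take the equation of a facet containing $F$.)

\subsection{The cardinality forcing inequalities}

\begin{Theorem}[Kaibel and Stephan]\label{main}
Let $1\in W\subseteq N$ and $c_p<|W|<c_{p+1}$. Inequality \eqref{CF} is valid for $P^*$, and it defines a facet if and only if
\[
|W|+2\le c_{p+1}<n\qquad\text{or}\qquad |W|+1=c_{p+1}=n.
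\]
\end{Theorem}

\begin{proof}
Write $k=c_p$, $w=|W|$, $\ell=c_{p+1}$, and $U=N\setminus W$. The slack is
\begin{align*}
g&=(\ell-w)\,(k-y(W))+(w-k)\,y(U)\\
 &=(\ell-k)\,(w-y(W))+(w-k)\,(y(N)-\ell).
\end{align*}
Use the first line for cycles of length at most $k$, and the second for cycles of length at least $\ell$. Both summands are then nonnegative. So \eqref{CF} is valid, and the tight cycles are the $k$-cycles inside $W$ and the $\ell$-cycles that visit all of $W$. The face $F$ is proper, since a $k$-cycle that meets $U$ is not tight.

\emph{Sufficiency.} Let $bx=b_0$ hold on $F$. By Lemma~\ref{red}(i), $s$ is constant on $A(R\setminus\{1\})$ for every $\ell$-set $R\supseteq W$. These arc sets share an arc, as $w\ge3$. They cover $A(N')$, as $\ell\ge w+2$ or $\ell=n$. Hence $s$ is constant, and $bx=\pi y$ by Lemma~\ref{red}(ii).

For distinct $i,j\in W\setminus\{1\}$, some tight $k$-cycle visits $i$ but not $j$, as $2\le k<w$. Replacing $i$ by $j$ keeps it tight, so $\pi_i=\pi_j$. If $U$ has more than one node, then $w<\ell<n$, and the same exchange in tight $\ell$-cycles shows that $\pi$ is constant on $U$.

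Since $y_1=1$ on $P^*$, both $bx-b_0$ and $g$ are now affine functions of the point $(y(W),y(U))$ in the plane. Both vanish at $(k,0)$ and at $(w,\ell-w)$, and $g$ is not identically zero. Thus $bx-b_0$ is a multiple of $g$.

\emph{Necessity.} In both remaining cases $U$ contains two nodes $u,v$. We exhibit a proper face $F'$ that strictly contains $F$.

If $w+1=\ell<n$, let $F'$ be defined by $x_{uv}+x_{vu}\ge0$. Tight cycles visit at most one node of $U$, so $F\subseteq F'$. An $\ell$-cycle $(1,u,v,\dots)$ is not in $F'$, and an $\ell$-cycle $(1,u,a,v,\dots)$ with $a\in W\setminus\{1\}$ is in $F'\setminus F$.

If $w+2\le\ell=n$, let $F'$ be the proper face defined by \eqref{CF} for the set $N\setminus\{u\}$. Its vertices are the Hamiltonian cycles and the $k$-cycles through $1$ that avoid $u$. So it contains $F$, and also a $k$-cycle through $v$, which is not in $F$.
\end{proof}

\subsection{The remaining inequalities of the model}

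In \cite{KS}, the facet conditions for \eqref{model} are derived from \cite{S}, and the exceptional sequences are deferred to a technical report. They also follow from Section~2. As in \cite{KS}, we assume here that $c\ne(2,3)$, so that $n\ge c_m\ge4$. The cut inequality with $S=\{1\}$ is a degree constraint and is counted as such.

\begin{Theorem}\label{rest}
The following inequalities define facets of $P^*$ exactly under the stated conditions.\\[0.5em]
(a) The cardinality bound with right-hand side $c_p$, $p\in\{1,m\}$: $4\le c_p<n$.\\[0.5em]
(b) $y_v\le1$, where $v\in N'$: $c\ne(2,n)$.\\[0.5em]
(c) $x_e\ge0$: $c\ne(2,n)$, or else $n\ge5$ and $e\in A(N')$.\\[0.5em]
(d) $x((S:T))\ge y_v$, where $1\in S$, $|S|\ge2$, and $v\in T:=N\setminus S$: $|S|\ge c_1$, $|T|\ge2$, and $c\ne(2,n)$.
\end{Theorem}

The proof uses two observations.

\begin{Lemma}\label{glue}
Let $v\in N'$.\\[0.5em]
(i) Let $3\le r\le n-1$, and let $B\subseteq A(N')$ be such that each arc of $B$ has an endnode $i$ with $(v,i)\in B$. If $s$ is constant on $B\cap A(R)$ for each $r$-set $R\subseteq N'$ containing $v$, then $s$ is constant on $B$.\\[0.5em]
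(ii) If $c\ne(2,n)$ and $\pi y=b_0$ for all feasible cycles through $1$ and $v$, then $\pi_i=0$ for all $i\notin\{1,v\}$.
\end{Lemma}

\begin{proof}
(i) Any two nodes of $N'$ lie in a common $R$. So the arcs of $B$ leaving $v$ have a common value, and every other arc of $B$ has the value of one of them.

(ii) Some $c_p$ satisfies $3\le c_p<n$. Exchanging nodes in $c_p$-cycles shows that $\pi$ is constant outside $\{1,v\}$. Comparing two lengths shows that this constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rest}]
\emph{Necessity.} In (a), if $c_p$ is $2$, $3$, or $n$, then the face lies in the one defined by $x_{23}\ge0$, $x_{12}+x_{21}\le y_2$, or $y_2\le1$, respectively. In each case the latter face is proper and contains a cycle of another length.

In (d), $|T|=1$ gives an equation. Otherwise, a $c_m$-cycle $C=(1,v,a,u,\dots)$ with $a\in S$ and $u\in T$ is not tight. If $|S|<c_1$, then all tight cycles lie in the proper face $y_v=1$, and so does $C$.

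Now let $c=(2,n)$ and $u\in N'$. The face defined by \eqref{CF} for $N\setminus\{u\}$ misses only one vertex, the $2$-cycle $(1,u)$. So a face that misses a $2$-cycle and one more vertex is not a facet. This applies to (b), to (d), and to (c) when $e$ is incident with node $1$. Finally, let $n=4$ and, say, $e=(2,3)$. The face $x_{23}=0$ misses $(1,2,3,4)$ and $(1,4,2,3)$, while the valid inequality $x_{23}+x_{34}\ge x_{42}$ is tight at every vertex except $(1,2,3,4)$.

\emph{Sufficiency.} The faces in question are nonempty and proper. Let $bx=b_0$ hold on the face. We identify a cycle through node $1$ with the path in $N'$ left by deleting that node, and call $R\subseteq N'$ \emph{feasible} if $|R|+1$ occurs in $c$. By Lemma~\ref{red}(i), tight paths on the same node set have the same $s$-weight. Put $q:=c_m-1\ge3$. Note that if $q=3$ in (c) or (d), then $2$-sets are feasible or $n\ge5$.

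\medskip
(a) Lemmas~\ref{red}(i) and~\ref{glue}(i), with $r=c_p-1$, show that $s$ is constant. So $bx=\pi y$, and exchanging nodes shows that $\pi$ is constant on $N'$. Hence $bx-b_0$ is a multiple of $x(A)-c_p$.

\medskip
(b) The same lemmas, with $r=q$, give $bx=\pi y$. By Lemma~\ref{glue}(ii), $bx-b_0=\pi_v(y_v-1)$.

\medskip
(c) First let $e=(i,j)\in A(N')$, and let $R\subseteq N'$ be a $q$-set. By Lemma~\ref{rot}, all arcs that lie on a Hamiltonian cycle of $R$ avoiding $e$ have the same $s$-value. These are all arcs of $A(R)\setminus\{e\}$, unless $R=\{i,j,h\}$, where $(j,h)$ and $(h,i)$ are left out. In that case $j,h$ lie in a feasible set avoiding $i$, so Lemma~\ref{rot} gives $s_{jh}=s_{hj}$. Likewise $s_{hi}=s_{ih}$. Thus $s$ is constant on $A(R)\setminus\{e\}$ for every $R$, and on $A(N')\setminus\{e\}$ by Lemma~\ref{glue}(i) with $v\ne i,j$. Hence $bx=\pi y+\lambda x_e$ for some $\lambda$. Every feasible set carries a tight path, so $\pi y=b_0$ on all of $P^*$.

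Next let $e=(1,j)$; the case $(j,1)$ follows by reversing all arcs. The tight paths are the feasible ones that do not start at $j$. Let $h,i\in N'\setminus\{j\}$ be distinct. Deleting $(j,h)$ or $(h,i)$ from a $q$-cycle $(j,h,i,\dots)$ in $N'$ leaves a tight path, so $s_{jh}=s_{hi}$. As $c\ne(2,n)$, the nodes $h,i$ lie in a feasible set avoiding $j$, so $s_{hi}=s_{ih}$. Thus $s$ is constant on the arcs not entering $j$. Two paths on the same $q$-set that end with $(h,j)$ and $(i,j)$ then give $s_{hj}=s_{ij}$. Since $\sum_{h\in N'\setminus\{j\}}x_{hj}=y_j-x_e$, we again get $bx=\pi y+\lambda x_e$. Every feasible set other than $\{j\}$ carries a tight path. Lemma~\ref{glue}(ii), applied to two nodes $v\ne j$, gives $\pi=0$ on $N'$, and hence $\pi_1=b_0$.

\medskip
(d) The slack is $g=y(T\setminus\{v\})-x(A(T))$. A feasible path through $v$ is tight if its nodes in $T$ are consecutive. Let $R\subseteq N'$ be a $q$-set containing $v$, and put $X=R\cap S$ and $Y=R\cap T$.

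We claim that $s$ is constant on $A(R)\setminus A(T)$. Assume $X\ne\emptyset$, fix a Hamiltonian path on $Y$, say from $u$ to $u'$, and shrink it to one node. By Lemma~\ref{rot}, $s$ is constant on $A(X)\cup(X:\{u\})\cup(\{u'\}:X)$. If $|X|\ge2$ or $|Y|\ge3$, varying $u$ and $u'$ proves the claim. Otherwise $X=\{a\}$ and $Y=\{u,v\}$. We then have $s_{av}=s_{ua}$ and $s_{au}=s_{va}$, and need only $s_{av}=s_{va}$. If $2$-sets are feasible, apply Lemma~\ref{rot} to $\{a,v\}$. If not, there is a node $z\in N'\setminus R$. For $z\in S$, apply the lemma to $\{a,v,z\}$. For $z\in T$, apply it to $\{u,v,z\}$ to get $s_{uv}=s_{vu}$, and compare the tight paths $(a,v,u)$ and $(u,v,a)$.

By the claim, all Hamiltonian paths on $Y$ have the same $s$-weight, since each becomes tight when the nodes of $X$ are appended. So $s$ is constant on $A(Y)$ as well. Lemma~\ref{glue}(i) now shows that $s$ is constant on $A(N')\setminus A(T)$ and constant on $A(T)$. Hence $bx=\pi y+\lambda g$ for some $\pi$ and $\lambda$. Every feasible set containing $v$ carries a tight path, so Lemma~\ref{glue}(ii) gives $\pi y=\pi_1+\pi_vy_v$ and $\pi_1+\pi_v=b_0$. A $c_1$-cycle inside $S$ is also tight, so $\pi_1=b_0$. Thus $bx-b_0=\lambda g$.
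\end{proof}

\subsection{Separation}

For completeness we recall from \cite{KS} why the model can be separated in polynomial time. The cut inequalities require one minimum $(1,v)$-cut for each $v\in N'$. For fixed $|W|$, the left-hand side of \eqref{CF} is largest when $W$ consists of node $1$ and the $|W|-1$ nodes of $N'$ with the largest $y$-values.

\section{The cycle polytope and the undirected polytopes}

The next two statements are Corollaries~4.1(g), 4.2(g), and 4.4(e) of \cite{KS}. No lifting theorem is needed for them.

\begin{Corollary}\label{cyc}
Theorem~\ref{main} holds for $P_C^c(D_n)$ in place of $P^*$, for every $W\subseteq N$ with $c_p<|W|<c_{p+1}$.
\end{Corollary}

\begin{proof}
Number the nodes so that $1\in W$, and repeat the proof of Theorem~\ref{main}. Lemma~\ref{red}(ii) holds for all cycles, so again $bx=\pi y$. Tight $k$-cycles may now avoid node $1$, so the exchange shows that $\pi$ is constant on all of $W$. This replaces the use of $y_1=1$. The faces $F'$ in the necessity part are defined by the same inequalities.
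\end{proof}

Forgetting orientations is a linear map $\varphi$. It sends $P_C^c(D_n)$, for $c_1\ge3$, onto the undirected cardinality constrained cycle polytope. After node $1$ has been split, it sends $P^*$ onto the undirected cardinality constrained path polytope. In the images, read $y_i$ as half the degree of node $i$. For paths, the two endnodes together count as the single node $1\in W$.

\begin{Corollary}
Theorem~\ref{main} holds for both undirected polytopes.
\end{Corollary}

\begin{proof}
The undirected slack $\bar g$ satisfies $\bar g\circ\varphi=g$. Suppose the condition of Theorem~\ref{main} holds and an affine function $f$ vanishes on the undirected face. Then $f\circ\varphi$ vanishes on the directed face, so it is a multiple of $g$. Since $\varphi$ is onto, $f$ is the same multiple of $\bar g$. For necessity, the inequalities defining the faces $F'$ do not depend on orientations, so the strict inclusions persist.
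\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{main} shows where each hypothesis enters. The condition ``$c_{p+1}\ge|W|+2$ or $c_{p+1}=n$'' says that the long tight cycles cover all arcs, which eliminates the arc variables. The condition ``$c_{p+1}<n$ or $|W|=n-1$'' says that these cycles distinguish any two nodes outside $W$, which reduces the node variables to two counts. The theorem asserts that both conditions together are necessary and sufficient.

We have not treated the additional families of \cite{KS} that lie outside the model, such as the cardinality-subgraph and parity inequalities, nor the counterparts of Theorem~\ref{rest} for the other three polytopes. It would be worth checking whether reduced weights shorten those proofs too.

\end{document}
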